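\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\out}{\mathsf{Out}(\mathbb{F})}
\newcommand{\st}{{}^{*}}
\newcommand{\GG}{\widehat{G}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{sp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{always}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title{Ranks of mapping tori of iterates of hyperbolic elements of $\out$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a hyperbolic outer automorphism $\phi$ of a free group of rank $N\geq 3$, we prove that the mapping torus of $\phi^n$ has rank exactly $N+1$ for all sufficiently large $n$, provided that $\phi^{\pm1}$ are rotationless or that the action of $\phi$ on homology is nondegenerate. No irreducibility is assumed, and some hypothesis against periodic behaviour is necessary. This extends the theorems of Souto and of Dowdall--Taylor to reducible automorphisms, for which the quasiconvexity of fiber subgroups used in their proofs fails.

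As an application of the method we show that, for every hyperbolic $\phi$, the mapping tori of large iterates need at least four generators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a free group of finite rank $N\geq3$. An element $\phi\in\out$ is \textit{hyperbolic} if no positive iterate of it fixes a nontrivial conjugacy class. By \cite{BF,Br} this happens exactly when the mapping torus $G=\F\rtimes_\phi\langle t\rangle$ is a Gromov hyperbolic group. The mapping torus of $\phi^n$ is the subgroup
$$G_n=\F\rtimes\langle t^n\rangle .$$
It is generated by $t^n$ and a basis of $\F$. So its rank, the least size of a generating set, is at most $N+1$. We study whether fewer generators can suffice when $n$ is large.

For a pseudo-Anosov homeomorphism of a closed surface of genus $g$, Souto \cite{So} proved that the mapping tori of all large iterates have the maximal rank $2g+1$. Biringer and Souto \cite{BS} made this uniform. Dowdall and Taylor \cite{DT} extended Souto's theorem to a class of hyperbolic extensions, which gives $\rank(G_n)=N+1$ for large $n$ when $\phi$ is hyperbolic and \textit{fully irreducible}. The proofs in \cite{So,DT} rest on the Scott--Swarup property: every finitely generated subgroup of infinite index in the fiber is quasiconvex in the mapping torus. A periodic proper free factor is never quasiconvex, so those arguments leave open the case where $\phi$ is not fully irreducible.

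Our first objective (Section \ref{sec:main}) is to treat that case. Call a rational linear automorphism \textit{nondegenerate} if no eigenvalue, and no quotient of two eigenvalues, is a root of unity different from $1$.

\begin{thmA}
Let $\phi\in\out$ be hyperbolic. Suppose that $\phi$ and $\phi^{-1}$ are rotationless, or that $\phi$ acts nondegenerately on $H_1(\F;\Q)$. Then $\rank(G_n)=N+1$ for all sufficiently large $n$.

More generally, if a hyperbolic $\phi$ acts nondegenerately on a $d$-dimensional quotient of $H_1(\F;\Q)$, then $\rank(G_n)\geq d+1$ for all sufficiently large $n$.
\end{thmA}

When $\phi^n$ acts trivially on homology modulo a prime, the conclusion can be read off from the abelianization. The point is that it holds for every large $n$. The hypothesis cannot simply be dropped, as automorphisms that permute free factors show (Remark \ref{example}).

The proof starts, like Souto's, by shortening a generating set until some of its elements generate a subgroup $K<\F$ of bounded size. For reducible $\phi$ this subgroup may be distorted without having finite index, and it can then produce much more of $\F$ without the use of further generators. For instance, let $\F=A*\langle b\rangle$, and suppose that $t$ normalizes $A$ and conjugates $b$ into $bA$. Then $\langle A,t^nb\rangle$ contains the whole normal closure of $A$.

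So we do not try to follow the subgroups that are generated. We enlarge them freely and keep track only of their homology. To each attracting or repelling lamination we attach a subspace of $H_1(\F;\Q)$, which lies in the span of $K$ whenever $K$ accumulates on that lamination. Modulo these subspaces $\phi$ is unipotent (Lemma \ref{unip}), and so $\phi^n$ is essentially trivial modulo $n$. The laminations are then collected in finitely many stages, by folding generating systems relative to the sub-mapping tori that belong to the laminations already found.

The geometric input is a relative quasiconvexity criterion for possibly infinitely generated subgroups of $\F$ (Proposition \ref{qc}). It combines Mitra's ending laminations \cite{Mi97} with the weak attraction theory of Handel and Mosher \cite{HM}, as Ghosh \cite{Gh} did for finitely generated subgroups. The shortening is supplied by Kapovich and Weidmann \cite{KW}. Our folds are modelled on folds of graphs of groups \cite{St,KWM}, and Proposition \ref{folded} is in the spirit of Mart\'inez-Pedroza's combination theorem \cite{MP}. Weidmann and Weller \cite{WW} have developed a related folding theory for relatively hyperbolic groups.

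In Section \ref{sec:appl} we give consequences that need no hypothesis beyond hyperbolicity.

\begin{thmB}
Let $\phi\in\out$ be hyperbolic, and let $r$ be the least rank of a nontrivial $\phi$-periodic free factor. Then $\rank(G_n)\geq r+1\geq4$ for all sufficiently large $n$.
\end{thmB}

This bound is sharp, and it contains the fully irreducible case. It may be compared with the theorem of Levitt and Metaftsis \cite{LM} that mapping tori of large powers of an infinite order element of $GL_d(\Z)$ are not $2$-generated. Our proofs use an ultrafilter and give no estimate of how large $n$ has to be.

\section{Preliminaries}

This section collects the results that we quote, together with a few short lemmas.

\textbf{Notation:} Throughout, $\phi$ is hyperbolic and $H=H_1(\F;\Q)$. For $K<\F$, the span of its image in $H$ is $\spn(K)$. The image of $g\in G$ in $G/\F=\Z$ is its \textit{height}. Conjugation by an element of height $j$ acts on $H$ as $\phi_*^j$. We fix a Cayley graph $X$ of the torsion-free hyperbolic group $G$. By \cite{FH} there is an iterate $\psi=\phi^\kappa$, with $\kappa\geq 1$, such that $\psi$ and $\psi^{-1}$ are rotationless. We take $\kappa=1$ when possible.

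\subsection{Lines and free factor systems}

We use the weak topology on lines from \cite{BFH00}. A line $\ell$ in a marked graph is a weak limit of a sequence of lines or circuits if each finite subpath of $\ell$ occurs in all but finitely many of them.

Let $\A$ be a free factor system. The subgroups whose conjugacy classes belong to $\A$ will be called \textit{$\A$-factors}. Realize $\A$ by a core subgraph of a marked graph with universal cover $T$. The preimage of the subgraph is a disjoint union of trees $T_A$, one for each $\A$-factor $A$. We call the remaining edges of $T$ \textit{free}. A line or conjugacy class is carried by $\A$ when it crosses no free edge. Finitely many free factor systems have a \textit{meet}, which is a free factor system carrying exactly the lines and classes carried by all of them \cite[Section 2.6]{BFH00}. The meet of the empty family is $\{[\F]\}$.

A subgroup $K<\F$ is \textit{$\A$-tame} if it is generated by finitely many elements together with finitely many subgroups of $\A$-factors. The latter need not be finitely generated.

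\begin{lemma}\label{tame}
If $K$ is $\A$-tame and $o\in T$ is a vertex, there is a finite subtree $D\ni o$ such that every free edge of the convex hull of $Ko$ lies in $KD$.
\end{lemma}

\begin{proof}
Let $K$ be generated by a finite set $S$ and by subgroups of $A_1,\dots,A_r$. Choose $D$ containing $o$ and $So$ and meeting each $T_{A_i}$. Then $K(D\cup T_{A_1}\cup\dots\cup T_{A_r})$ is connected, so it contains the hull.
\end{proof}

\subsection{Train track maps and attracting laminations}\label{sec:ct}

By \cite{FH}, $\psi$ is represented by a completely split relative train track map, or CT, $f\colon\Gamma\to\Gamma$. As $\psi$ is hyperbolic, there are no linear edges, exceptional paths or periodic circuits. We need the following facts from \cite{FH} and \cite[Section 3.1]{BFH00}. As usual, EG stands for exponentially growing.

\begin{enumerate}
\item Some iterate of any circuit is completely split. The terms are edges of irreducible strata, indivisible Nielsen paths, and paths in zero strata. The $f_\#$-image of a completely split path or circuit is completely split, and its complete splitting refines the image splitting.
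\item An edge $E$ of an irreducible stratum that is not EG is either fixed or, suitably oriented, satisfies $f(E)=E\cdot u$ with $u$ completely split and contained in lower strata. A zero stratum maps into lower strata.
\item A periodic vertex is either \textit{principal}, in which case it and its periodic directions are fixed, or it has exactly two periodic directions, both in one EG stratum, and is not an endpoint of a nontrivial Nielsen path.
\item The EG strata correspond bijectively to the attracting laminations. If $E$ is an edge of an EG stratum, the paths $f^m_\#(E)$ are called \textit{tiles}. A tile begins and ends with edges of the stratum, and all of its edges in that stratum are terms. Up to orientation, every tile occurs in a generic leaf of the lamination, and every finite subpath of a generic leaf occurs in $f^m_\#(E)$ for all large $m$.
\end{enumerate}

Generic leaves are birecurrent and not periodic. Each attracting lamination $\Lambda^+$ of $\psi$ has a dual attracting lamination $\Lambda^-$ of $\psi^{-1}$ with the same free factor support \cite[Lemma 3.2.4]{BFH00}. Let $\LL$ be the finite set of dual pairs $\Lambda=(\Lambda^+,\Lambda^-)$. It is permuted by $\phi$. Weak attraction to $\Lambda^+$ always refers to iteration of $\psi$, and weak attraction to $\Lambda^-$ to iteration of $\psi^{-1}$.

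We say that $K<\F$ \textit{accumulates on} $\Lambda^\pm$ if $K\neq1$ and every finite subpath of a generic leaf lifts to the minimal subtree of $K$. By bounded cancellation this does not depend on the marked graph. For finitely generated $K$ it means that $K$ carries the lamination.

\subsection{Nonattracting subgroup systems and weak attraction}

A hyperbolic outer automorphism has no geometric strata, so the results of Handel and Mosher take the following form.

\begin{lemma}[{\cite[Theorems F and H]{HM}}]\label{wat}
For each $\Lambda\in\LL$ there is a free factor system $\A_{na}(\Lambda)$, carrying neither $\Lambda^+$ nor $\Lambda^-$, with these properties.
\begin{enumerate}
\item A conjugacy class is carried by $\A_{na}(\Lambda)$ if and only if it is not weakly attracted to $\Lambda^+$, if and only if it is not weakly attracted to $\Lambda^-$.
\item If a line is not weakly attracted to $\Lambda^{\mp}$, then it is carried by $\A_{na}(\Lambda)$ or its weak closure contains $\Lambda^{\pm}$.
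\end{enumerate}
\end{lemma}

For $\Sigma\subset\LL$, let $\A_\Sigma$ be the meet of the systems $\A_{na}(\Lambda)$ with $\Lambda\notin\Sigma$. It is $\psi$-invariant, and it is $\phi$-invariant if $\Sigma$ is. We have $\A_\LL=\{[\F]\}$. At the other extreme $\A_\emptyset$ is empty, because every nontrivial conjugacy class is attracted to some lamination \cite[Lemma 3.1]{Gh}.

\begin{lemma}\label{limit}
Let $\ell$ be a weak limit of $\phi^{m_j}(c)$, where $c$ is a conjugacy class and $m_j\to\pm\infty$. For each $\Lambda\in\LL$, either $\ell$ is carried by $\A_{na}(\Lambda)$ or its weak closure contains $\Lambda^\pm$.
\end{lemma}

\begin{proof}
Take the sign $+$. By Lemma \ref{wat} it suffices to know that $\ell$ is not attracted to $\Lambda^-$. This is \cite[Lemma 3.3]{Gh}, and we recall the argument. After passing to a subsequence and changing $c$, we may assume that $\ell$ is a limit of $\psi$-iterates of $c$. Let $O$ be an open attracting neighborhood of a generic leaf of $\Lambda^-$. If some $\psi^{-i}(\ell)$ lies in $O$, then $c\in\psi^{-m}(O)$ for arbitrarily large $m$. These sets form a neighborhood basis of the generic leaf, which would therefore be periodic.
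\end{proof}

\subsection{The Cannon--Thurston map}

\begin{lemma}[\cite{Mi98}, {\cite[Theorem 4.11]{Mi97}}]\label{mitra}
The inclusion $\F\to G$ extends continuously to the Gromov compactifications. If two distinct points of $\partial\F$ have the same image, then the line joining them is a weak limit of $\phi^{m_j}(c)$ for some conjugacy class $c$ and some sequence $m_j$ tending to $+\infty$ or to $-\infty$.
\end{lemma}

\subsection{Nielsen reduction and chains of quasiconvex sets}

We use the theorem of Kapovich and Weidmann in the following form.

\begin{lemma}[{\cite[Theorem 2.4]{KW}}]\label{kw}
Given $k$ and $C$ there is $C'$ with the following property. Let $U<G$ be generated by nontrivial subgroups $U_1,\dots,U_s$ and elements $g_1,\dots,g_m$, where $s+m\leq k$. Let $Y_i\subset X$ be nonempty, $U_i$-invariant and $C$-quasiconvex. Then either $U$ is the free product of the $U_i$ and a free group with basis $g_1,\dots,g_m$, or we can translate each pair $(U_i,Y_i)$ by an element of $U$ and replace $g_1,\dots,g_m$ by $m$ other elements, so that the new data still generate $U$ and one of the following holds:
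\begin{enumerate}
\item $d(Y_i,Y_j)\leq C'$ for some $i\neq j$;
\item $d(Y_i,g_jY_i)\leq C'$ for some $i,j$;
\item $d(x,g_jx)\leq C'$ for some $j$ and some vertex $x$.
\end{enumerate}
\end{lemma}

In \cite{KW} the role of $Y_i$ is played by a convex hull of the limit set of $U_i$ and of the points moved at most $100\delta$ by a nontrivial element of $U_i$, where $\delta$ is the hyperbolicity constant. Since $G$ is torsion-free, such a point is uniformly close to a geodesic joining the fixed points of that element. So this hull lies in a uniform neighborhood of $Y_i$, which gives the version above.

The word \textit{projection} will always mean nearest point projection in $X$. The next lemma is standard.

\begin{lemma}\label{chain}
Given $C$ there are $R$ and $C'$ with the following property. Let $L_0=\{z\},L_1,\dots,L_r,L_{r+1}=\{z'\}$ be $C$-quasiconvex. Suppose that for $1\leq j\leq r$ the projections of $L_{j-1}$ and $L_{j+1}$ to $L_j$ have diameter at most $C$, and that they contain points $p_j$ and $p_j'$ respectively with $d(p_j,p_j')\geq R$. Then the broken geodesic through $z,p_1,p_1',\dots,p_r,p_r',z'$ is at Hausdorff distance at most $C'$ from $[z,z']$.
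\end{lemma}

\begin{proof}
Let $m_j$ be the midpoint of $[p_j,p_j']$, and put $m_0=z$ and $m_{r+1}=z'$. Each $m_j$ is uniformly close to $L_j$. Hence $[m_j,m_{j+1}]$ passes uniformly close to $p_j'$ and $p_{j+1}$, when these are defined, and it fellow travels the corresponding part of the broken geodesic. The Gromov products $(m_{j-1}\cdot m_{j+1})_{m_j}$ are therefore bounded independently of $R$, while $d(m_j,m_{j+1})$ is at least $R/2$ minus a constant. For large $R$ the local-to-global principle for broken geodesics applies.
\end{proof}

\section{Main Theorem}\label{sec:main}

We begin with the homological and geometric facts about a single subgroup of $\F$. After that we introduce generating systems and fold them.

\subsection{The homology of a lamination}

For $\Lambda\in\LL$ and either sign, define
$$V_{\Lambda^\pm}=\bigcap\ \{\spn(K)\ :\ K\text{ is }\A_{na}(\Lambda)\text{-tame and accumulates on }\Lambda^\pm\}.$$
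The family is nonempty, since it contains $\F$. By naturality $\phi_*V_{\Lambda^\pm}=V_{\phi(\Lambda^\pm)}$. In particular these subspaces are $\psi_*$-invariant.

\begin{lemma}\label{pin}
Let $\ell$ be a generic leaf of $\Lambda^+$, realized in $\Gamma$. Let $\xi$ be an integral $1$-cochain on $\Gamma$ whose class vanishes on $V_{\Lambda^+}$, and let $\pi$ be an integer valued primitive of $\xi$ along $\ell$. There is a finite path $\sigma$ in $\ell$ such that $\pi$ has the same value at the initial point of every occurrence of $\sigma$ in $\ell$, read in either direction.
\end{lemma}

\begin{proof}
In a marked graph realizing $\A_{na}(\Lambda)$, the leaf crosses a free edge. By bounded cancellation there is a subpath $\sigma_0$ of $\ell$ such that any line containing $\sigma_0$ crosses a free edge at a bounded distance from that occurrence. Call the initial points of the occurrences of $\sigma_0$ in $\ell$, read in either direction, \textit{anchors}.

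Let $K$ be as in the definition of $V_{\Lambda^+}$. By Lemma \ref{tame}, the lifts of $\sigma_0$ to the minimal subtree of $K$ lie in a bounded neighborhood of one $K$-orbit. If a cochain vanishes on $\spn(K)$, its primitive on the universal cover is $K$-invariant, hence bounded on that neighborhood. Every finite subpath of $\ell$ lifts to the minimal subtree, so its primitive along $\ell$ is bounded on anchors. The class of $\xi$ is a finite sum of rational classes of this kind, for various $K$. Hence $\pi$ is bounded on anchors.

Choose anchors where $\pi$ takes its least and its greatest value on anchors, and let $\sigma$ contain both corresponding occurrences of $\sigma_0$. Any occurrence of $\sigma$ contains two anchors with the same difference of values. These must again be the least and the greatest values, and this determines $\pi$ on the whole occurrence.
\end{proof}

\begin{lemma}\label{unip}
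Let $c$ be a conjugacy class, and let $V_c$ be the sum of the subspaces $V_{\Lambda^+}$ over those $\Lambda^+$ to which $c$ is weakly attracted. Then some power of $\psi_*-1$ maps the homology class of $c$ into $V_c$. The same holds for $\psi^{-1}$ and the laminations $\Lambda^-$.
\end{lemma}

\begin{proof}
Let $\xi$ be an integral cochain on $\Gamma$ that vanishes on $V_c$. Since $V_c$ is $\psi_*$-invariant, it suffices to show that $\xi(f^m_\#(c))$ is a polynomial in $m$ for large $m$.

Consider an EG stratum whose lamination attracts $c$, and take $\ell,\pi,\sigma$ from Lemma \ref{pin}. A periodic direction $d$ of this stratum, with edge $E_d$ and period $p$, determines a ray $R_d=\bigcup_mf^{pm}_\#(E_d)$. This ray contains $\sigma$ or its reverse. Therefore $\pi$ has a well defined value $\theta(d)$ at the start of every occurrence in $\ell$ of a sufficiently long initial segment of $R_d$. Let $E$ be an edge of the stratum, and let $d_m$ and $d_m'$ be the initial directions of $f^m_\#(E)$ and of its reverse. For large $m$ they are periodic, and the two ends of the tile follow $R_{d_m}$ and $R_{d'_m}$ for a long distance. So
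\begin{equation}\label{eq:tile}
\xi(f^m_\#(E))=\theta(d_m')-\theta(d_m).
\end{equation}

Suppose that $x$ is a nonprincipal periodic vertex whose periodic directions $d,d'$ lie in this stratum. We claim that $\theta(d)=\theta(d')$. The edge $E_d$ is an interior term of some tile. Let $\tau$ be the adjacent term at $x$, oriented away from $x$, and iterate by multiples of the periods of $d$ and $d'$. The turn between the two terms stays nondegenerate, so the iterates of $\tau$ eventually start in the direction $d'$. Their first term is then the edge $E_{d'}$, since $x$ is not an endpoint of a Nielsen path. Further iterates show that $\ell$ contains arbitrarily long central segments of $\overline{R}_{d'}R_d$. This proves the claim.

Let $\theta_0(x)$ be this common value at all such vertices, for all the strata under consideration, and put $\theta_0=0$ at the other vertices. Subtract the coboundary of $\theta_0$ from $\xi$. This does not change its values on circuits. In \eqref{eq:tile} an end at a nonprincipal vertex now contributes $0$. An end at a principal vertex contributes a constant, because its direction is fixed. Thus $\xi(f^m_\#(E))$ is eventually constant.

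We now check, by induction up the filtration, that $\xi(f^m_\#(\tau))$ is eventually polynomial for each term $\tau$ of a completely split iterate of $c$. If $\tau$ is an EG edge, then its lamination attracts $c$, and we have just dealt with this case. For fixed edges and Nielsen paths the sequence is constant. If $f(\tau)=\tau\cdot u$, its difference sequence is $\xi(f^m_\#(u))$, to which the induction applies. If $\tau$ lies in a zero stratum, the induction applies to the terms of $f_\#(\tau)$.
\end{proof}

The next lemma lets us pass from a lamination to its dual.

\begin{lemma}\label{dual}
Let $\Lambda\in\LL$. There is a $\psi$-periodic free factor $B$ which carries $\Lambda^+$ and $\Lambda^-$, such that every $\Lambda_1^-$ attracting a conjugacy class of $B$ is contained in $\Lambda^-$. The same holds with the signs exchanged.
\end{lemma}

\begin{proof}
Put $\Sigma=\{\Lambda_1\in\LL:\Lambda_1^-\subset\Lambda^-\}$. A generic leaf of $\Lambda^-$ is a weak limit of negative iterates of a conjugacy class. By Lemma \ref{limit} it is carried by an $\A_\Sigma$-factor $B$. Dual laminations have the same support, so $B$ carries $\Lambda^+$ too. The last property follows from Lemma \ref{wat}(1).
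\end{proof}

For a $\phi_*$-invariant subspace $V\subset H$, put $U(V)=\{z\in H:(\phi_*-1)^Nz\in V\}$.

\begin{definition}
A pair $(\Sigma,V)$, consisting of a $\phi$-invariant subset of $\LL$ and a $\phi_*$-invariant subspace of $H$, is \textit{admissible} if $\spn(A)\subset U(V)$ for every $\A_\Sigma$-factor $A$.
\end{definition}

The hypothesis of Theorem \ref{main} is used only in the following proposition.

\begin{prop}\label{enlarge}
Let $V_0\subset H$ be $\phi_*$-invariant. Assume that $\kappa=1$ or that $\phi_*$ is nondegenerate on $H/V_0$. Call an invariant pair $(\Sigma,V)$ \emph{good} if $V\supset V_0$ and $V_{\Lambda^+}+V_{\Lambda^-}\subset U(V)$ for all $\Lambda\in\Sigma$.
\begin{enumerate}
\item Good pairs are admissible.
\item Suppose that $(\Sigma,V)$ is good, and that an $\A_\Sigma$-tame subgroup $K$ accumulates on $\Lambda^+$ or $\Lambda^-$ for some $\Lambda\notin\Sigma$. Then there is a good pair $(\Sigma',V')$ with $\Sigma\subsetneq\Sigma'$ and $V\subset V'\subset V+\spn(K)$.
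\end{enumerate}
\end{prop}

\begin{proof}
In the nondegenerate case the map $z\mapsto z^\kappa$ is injective on the spectrum of $\phi_*$ on $H/V_0$, with nonzero derivative, so on that space $\phi_*$ is a polynomial in $\psi_*$. Moreover, no eigenvalue other than $1$ has $\kappa$-th power $1$. In both cases, then, every $\psi_*$-invariant subspace $V\supset V_0$ is $\phi_*$-invariant, and a vector that is mapped into $U(V)$ by a power of $\psi_*^{\pm1}-1$ lies in $U(V)$.

Classes carried by $\A_\Sigma$ are attracted only to laminations from $\Sigma$. So (1) follows from Lemma \ref{unip}.

For (2), suppose by symmetry that $K$ accumulates on $\Lambda^-$. Let $S$ be the set of $\Lambda_1\notin\Sigma$ such that $K$ accumulates on $\Lambda_1^-$, and put
$$\Sigma'=\Sigma\cup\bigcup_j\phi^j(S),\qquad V'=V+\sum_{\Lambda_1\in S}V_{\Lambda_1^-}.$$
The subspace $V'$ is invariant under $\psi_*$, hence under $\phi_*$. It lies in $V+\spn(K)$, because $K$ is $\A_{na}(\Lambda_1)$-tame for $\Lambda_1\notin\Sigma$.

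Let $\Lambda_1\in S$. If $\Lambda_2^-\subset\Lambda_1^-$, then $\Lambda_2\in S\cup\Sigma$, and so $V_{\Lambda_2^-}\subset U(V')$. Take the free factor $B$ given by Lemma \ref{dual} for $\Lambda_1$. By Lemma \ref{unip} for $\psi^{-1}$ we have $\spn(B)\subset U(V')$. By definition $V_{\Lambda_1^+}\subset\spn(B)$. Thus the required condition holds for $\Lambda_1$, and by invariance of $U(V')$ it holds for each $\phi^j(\Lambda_1)$.
\end{proof}

\subsection{Peripheral cosets and quasiconvexity}

Let $\Sigma\subset\LL$ be $\phi$-invariant. The normalizer $N(A)$ in $G$ of an $\A_\Sigma$-factor $A$ has the form $A\rtimes\Z$, and $N(A)\cap\F=A$. Choose representatives $A_i$ for the finitely many $G$-conjugacy classes of $\A_\Sigma$-factors. For $A=gA_ig^{-1}$ put $L_A=gN(A_i)$. We call these sets \textit{peripheral cosets}. The stabilizer of $L_A$ is $N(A)$.

\begin{lemma}\label{periph}
The peripheral cosets are uniformly quasiconvex, and the projection of one to a different one has uniformly bounded diameter.
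\end{lemma}

\begin{proof}
Subgroups of the form $A\rtimes\Z$ are undistorted in $G$ \cite[Lemma 4.1]{Mu}, hence quasiconvex. For the second statement it suffices to show that $N(A)\cap N(A')=1$ when $A\neq A'$.

A nontrivial element of this intersection has nonzero height, since $A\cap A'=1$. So some power $g$ of it has height a positive multiple of $\kappa$. Take nontrivial $a\in A$ and $a'\in A'$. The class of $aa'$ is not carried by $\A_\Sigma$, so it is attracted to $\Lambda^+$ for some $\Lambda\notin\Sigma$. A generic leaf of $\Lambda^+$ is birecurrent and is not carried by $\A_\Sigma$, so it crosses infinitely many free edges, and it is not periodic. Hence the number of free edges in the circuit of $g^maa'g^{-m}$ is unbounded. But these elements all lie in $AA'$, so that number is bounded, a contradiction.
\end{proof}

Call $K<\F$ \textit{$\Sigma$-small} if it is $\A_\Sigma$-tame and accumulates on neither $\Lambda^+$ nor $\Lambda^-$ for any $\Lambda\notin\Sigma$.

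\begin{prop}\label{qc}
Let $K$ be $\Sigma$-small.
\begin{enumerate}
\item For every sufficiently large finite set $\mathcal D$ of peripheral cosets, the set $K\cup\bigcup_{L\in\mathcal D}KL$ is quasiconvex in $X$.
\item For each $\A_\Sigma$-factor $A$, the projection of $K$ to $L_A$ lies in a bounded neighborhood of $K\cap A$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $T,o,D$ as in Lemma \ref{tame} for $\A_\Sigma$, and let $k,k'\in K$. List in order the two ends of $[ko,k'o]$ and the endpoints of the free edges in it. The $i$-th of these points lies in $k_iD$ for some $k_i\in K$. We take $k$ and $k'$ for the two ends, and for an endpoint of a free edge we choose $k_i$ so that this edge lies in $k_iD$.

\textbf{Claim:} The $k_i$ are uniformly close to any geodesic $[k,k']$ of $X$.

If not, translation by $k_i^{-1}$ gives a sequence of pairs in $K$ whose segments in $T$ cross one fixed free edge, while their geodesics in $X$ leave every bounded set. A subsequence of the segments converges to a line $\ell$ crossing that edge. This line lies in the minimal subtree of $K$, and its endpoints have the same image in $\partial G$. Since $K$ is $\Sigma$-small, the closure of $\ell$ contains no $\Lambda^\pm$ with $\Lambda\notin\Sigma$. By Lemmas \ref{mitra} and \ref{limit}, $\ell$ is carried by $\A_\Sigma$. This is impossible for a line crossing a free edge, and the claim follows.

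By the claim and connectedness, $[k,k']$ is at uniformly bounded Hausdorff distance from $\bigcup_i[k_i,k_{i+1}]$. Consecutive points of our list are adjacent or lie in a common tree $T_{A'}$. In the first case $d(k_i,k_{i+1})$ is bounded. In the second case $k_i^{-1}T_{A'}$ and $k_{i+1}^{-1}T_{A'}$ are among the finitely many such trees that meet $D$. Then $k_i$ and $k_{i+1}$ are uniformly close to $L_{A'}$, and $L_{A'}$ belongs to one of finitely many $K$-orbits.

So if $\mathcal D$ contains representatives of these orbits, $[k,k']$ stays uniformly close to the set in (1). Every coset in that set is quasiconvex and passes uniformly close to $K$. This proves (1).

For (2), let $z$ be a projection of $k\in K$ to $L_A$. With constants independent of $k$, the geodesic $[1,k]$ stays near $L_A$ until it passes near $z$, and afterwards moves away from $L_A$ at unit speed. The point $z$ is near some segment $[k_i,k_{i+1}]$. Suppose that it is very far from both ends. Then $[1,k]$ stays near a coset $L_{A'}$ for a long distance on each side of $z$. The part before $z$ forces $A'=A$ by Lemma \ref{periph}, and the part after $z$ then gives a contradiction.

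Hence $z$ is uniformly close to some $k''\in K$. There are only finitely many possibilities for the coset $k''^{-1}L_A$, because it meets a fixed ball. So $k''$ lies in one of finitely many right cosets of $K\cap N(A)=K\cap A$.
\end{proof}

\subsection{Generating systems and their cost}

Fix a nonprincipal ultrafilter on the positive integers $n$. We write $\st S$ for the ultrapower of a set $S$. A subset of $\st S$ is \textit{internal} if it is an ultraproduct of subsets of $S$. Subgroups of $\st G$ are always generated coordinatewise, so the words involved may have length in $\st\mathbb N$. Distances in $\st G$ take values in $\st\mathbb N$, and $G$ is the set of elements at finite distance from $1$. Factors and peripheral cosets in $\st G$ are the $\st G$-conjugates, respectively translates, of the ultrapowers of those in $G$.

Let $\nu\in\st\Z$ be the class of the sequence $(n)$, and let $\GG$ be the ultraproduct of the groups $G_n$. It is the normal subgroup of $\st G$ consisting of the elements whose height is divisible by $\nu$. As $\nu$ is infinite,
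\begin{equation}\label{eq:short}
\GG\cap G=\F .
\end{equation}

No nonzero integer vanishes in the ring $\st\Z/(\nu)$. So there is a ring homomorphism from $\st\Z$ to a field $\Bbbk$ of characteristic zero that sends $\nu$ to $0$. Fix one.

Let $(\Sigma,V)$ be admissible, and put $W=\Bbbk\otimes(H/V)$. For an internal subgroup $J<\st\F$, let $[J]\subset W$ be the span of its image under $\st\F\to\st\Z^N\to\Bbbk^N\to W$. The matrices $\phi_*^j$, for $j\in\st\Z$, act on $W$. We call those with $\nu\mid j$ \textit{shifts}. Conjugating $J$ by an element of $\GG$ changes $[J]$ by a shift. For an internal subgroup $Q<\GG$, put $\epsilon(Q)=0$ if $Q<\st\F$, and $\epsilon(Q)=1$ otherwise.

\begin{lemma}\label{span}
Let $A$ be an $\A_\Sigma$-factor in $\st G$.
\begin{enumerate}
\item Shifts fix $[A]$ pointwise.
\item Let $Q$ be generated by finitely many internal subgroups $J_i<A$ and by elements $q_1,\dots,q_r\in N(A)\cap\GG$. Then $[Q\cap\st\F]$ is spanned by the $[J_i]$ and $r-\epsilon(Q)$ further vectors of $[A]$.
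\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility $[A]\subset\Bbbk\otimes(U(V)/V)$. On that space $\phi_*^j=\sum_{i<N}\binom ji(\phi_*-1)^i$. If $\nu\mid j$ and $i\geq1$, then $i!\binom ji$ is divisible by $\nu$, so $\binom ji$ vanishes in $\Bbbk$. This gives (1).

For (2), apply the Euclidean algorithm to the heights in each coordinate. We may then assume that $q_2,\dots,q_r$ lie in $A$. If $\epsilon(Q)=0$, the statement is clear. Otherwise $Q\cap\st\F$ is generated by the conjugates of the $J_i$ and of $q_2,\dots,q_r$ under the powers of $q_1$. By the Cayley--Hamilton theorem, the conjugates under $1,q_1,\dots,q_1^{N-1}$ already generate its image in $\st\Z^N$. Now use (1).
\end{proof}

\begin{definition}
A \textit{cluster} is a finite connected bipartite graph $\Theta$, with a black base vertex, together with the following data.
\begin{itemize}
\item Each black vertex $v$ has a point $x_v\in\st G$ and an $\A_\Sigma$-tame subgroup $K_v<\F$. Its vertex group is $Q_v=x_v\,\st K_v\,x_v^{-1}$.
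\item Each white vertex $u$ has a peripheral coset $L_u$ in $\st G$ and an internal vertex group $Q_u<\GG$ that stabilizes $L_u$.
\item Each edge $e$, from a black $v$ to a white $u$, has a label $h_e\in\GG$ such that $d(x_v,h_eL_u)$ is finite. The reversed edge has label $h_e^{-1}$.
\end{itemize}
A \textit{path} is an internal edge path with an element of the vertex group inserted at each visit to a vertex. Its \textit{label} is the product of these elements and the edge labels, in order. The labels of the closed paths at the base vertex form an internal subgroup $U_\Theta<\GG$.
\end{definition}

We may \textit{translate} a vertex by $g\in\GG$. This means that we apply $g$ to $x_v$ or $L_u$, conjugate the vertex group, and replace the adjacent labels by $gh_e$ or $h_eg^{-1}$ respectively. Translating a vertex other than the base does not change $U_\Theta$. In this way we can \textit{normalize} $\Theta$, making the labels on a spanning tree trivial. Then $U_\Theta$ is generated by the vertex groups and $b_1(\Theta)$ labels, where $b_1$ is the first Betti number. We may also replace $h_e$ by any element of $Q_vh_eQ_u$ that satisfies the distance condition.

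\begin{definition}
A \textit{system} for $(\Sigma,V)$ consists of clusters $\Theta_1,\dots,\Theta_s$ with nontrivial groups, and of \textit{loose elements} $g_1,\dots,g_m$, such that the $U_{\Theta_i}$ and the $g_j$ generate $\GG$. Its \textit{cost} is
$$\dim V+\Delta+m+\sum_ib_1(\Theta_i)+\sum_{u\text{ white}}\epsilon(Q_u),
\qquad\text{where}\quad
\Delta=\max\ \dim\sum_wS_w[Q_w\cap\st\F].$$
Here $w$ runs over all vertices of all clusters, and the maximum is over all choices of one shift $S_w$ for each vertex.
\end{definition}

Translations and changes of labels do not affect the cost.

\begin{lemma}\label{last}
A system for an admissible pair $(\LL,V)$ has cost at least $N+1$.
\end{lemma}

\begin{proof}
After normalizing, $\GG$ is generated by the groups $Q_w\cap\st\F$ and by $r=m+\sum b_1(\Theta_i)+\sum\epsilon(Q_u)$ elements. Lemma \ref{span}(2), with $A=\st\F$, gives $N-\dim V=\dim W\leq\Delta+r-1$.
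\end{proof}

\subsection{Folding}

The operations below may enlarge the group of a cluster inside $\GG$. This is harmless, since the system still generates $\GG$.

\textbf{Joining.} Let $v,v'$ be black vertices, and let $g\in\GG$ be such that $d(x_v,gx_{v'})$ is finite.

If $v\neq v'$, translate $v'$ by $g$, so that $x_{v'}=x_va$ with $a\in G$. Identify $v'$ with $v$, and replace $K_v$ by the tame subgroup $\langle K_v,aK_{v'}a^{-1}\rangle$. When both vertices are in one cluster, we exchange their roles if necessary so that the base vertex is not translated. When they are in different clusters, we keep the base vertex of the cluster of $v$. The number $\Delta$ does not increase. The sum of the Betti numbers increases by one in the first case and is unchanged in the second.

If $v=v'$, then $x_v^{-1}gx_v\in\F$ by \eqref{eq:short}, and we adjoin this element to $K_v$. Then $\Delta$ increases by at most one.

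So a join within one cluster raises the cost by at most one, and a join of two different clusters does not raise it.

\textbf{Saturation.} Let $e$ be an edge from $v$ to $u$. The coset $x_v^{-1}h_eL_u$ meets $G$, so it is $\st L_{A_e}$ for an $\A_\Sigma$-factor $A_e<\F$. Put $Q^e=x_v^{-1}h_eQ_uh_e^{-1}x_v$. We say that $e$ is \textit{saturated} if
$$Q^e\cap A_e<K_v\qquad\text{and}\qquad\st(K_v\cap A_e)<Q^e .$$

\begin{definition}
A cluster is \textit{folded} if all its edges are saturated and neither of the following occurs.
\begin{itemize}
\item[(B)] There are distinct edges $e,e'$ from a black vertex $v$ to white vertices $u,u'$, and an element $b\in Q_v$, with $h_eL_u=bh_{e'}L_{u'}$.
\item[(W)] There are distinct edges $e,e'$ from black vertices $v,v'$ to a white vertex $u$, and an element $q\in Q_u$, with $d(h_e^{-1}x_v,\,qh_{e'}^{-1}x_{v'})$ finite.
\end{itemize}
\end{definition}

\begin{lemma}\label{fold}
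Any system can be replaced by one whose clusters are folded, without changing $s$ or $m$ and without raising the cost.
\end{lemma}

\begin{proof}
We first saturate. For each edge $e$ at $v$, adjoin the commutator subgroup of $A_e$ to $K_v$. This does not affect homology. Then run through the edges repeatedly, adjoining $Q^e\cap A_e$ to $K_v$ and $\st(K_v\cap A_e)$ to $Q^e$. The groups $K_v$ remain tame. By Lemma \ref{span}, each step adds to the span at one vertex a subspace that is fixed by all shifts and already lies in the span at the neighboring vertex. So the cost is unchanged.

Each step that changes $K_v$ strictly enlarges some $K_v\cap A_e$. That group contains the commutator subgroup of $A_e$, and the abelianization of $A_e$ is finitely generated. Hence the $K_v$ stabilize after finitely many steps, and after one more round all edges are saturated.

Suppose that (B) occurs. Changing $h_{e'}$, assume $b=1$. Then $g=h_e^{-1}h_{e'}$ takes $L_{u'}$ to $L_u$. If $u\neq u'$, translate $u'$ by $g$ and identify it with $u$, with vertex group $\langle Q_u,Q_{u'}\rangle$. This raises $b_1$ by one and, by Lemma \ref{span}, does not raise $\Delta+\sum\epsilon$. If $u=u'$, adjoin $g$ to $Q_u$. By Lemma \ref{span} this raises $\Delta+\sum\epsilon$ by at most one.

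Suppose that (W) occurs. Changing $h_{e'}$, assume $q=1$, and join $v$ and $v'$ using $g=h_eh_{e'}^{-1}$.

In all these cases the cost has gone up by at most one. Moreover $e$ and $e'$ now have the same endpoints, and $h_{e'}\in Q_vh_eQ_u$. So we can delete $e'$ without changing the group of the cluster, which lowers the cost by one. Saturate again and repeat. The process stops because the number of edges decreases.
\end{proof}

Let $\Theta$ be a normalized folded cluster in which every $K_v$ is $\Sigma$-small. For each black vertex $v$, choose a quasiconvex set $Y_v$ as in Proposition \ref{qc}(1), with $\mathcal D$ containing $L_{A_e}$ for every edge $e$ at $v$. Put
$$Y_\Theta=U_\Theta\cdot\bigcup_vx_v\,\st Y_v .$$

\begin{prop}\label{folded}
In this situation $Y_\Theta$ is quasiconvex with a finite constant. Moreover $x_v^{-1}U_\Theta x_v\cap G=K_v$ for every black vertex $v$.
\end{prop}

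\begin{proof}
Call the $U_\Theta$-translates of the points $x_v$ \textit{black points}. Each point of $Y_\Theta$ is black, or lies on a peripheral coset in $Y_\Theta$ that passes uniformly close to a black point. So it suffices to study a geodesic between black points, say $z=x_v$ and $z'=\gamma x_{v'}$ with $\gamma\in U_\Theta$. Choose a path from $v$ to $v'$ with label $\gamma$ and with the least number of edges:
$$\gamma=b_0\,(h_{e_1}q_1h_{e_1'}^{-1})\,b_1\cdots(h_{e_r}q_rh_{e_r'}^{-1})\,b_r,\qquad r\in\st\mathbb N .$$
Translate the set $x_w\st K_w$ or $L_w$ at each vertex $w$ of the path by the label of the initial subpath ending there. This gives an alternating sequence $Z_0,L_1,Z_1,\dots,L_r,Z_r$ with $z\in Z_0$ and $z'\in Z_r$. Consecutive members are at uniformly bounded distance.

We first show that $L_j\neq L_{j+1}$. If they are equal, then $e_j'=e_{j+1}$, because (B) does not occur. Call this edge $e$, and let $w$ and $u$ be its black and white ends. The element $b_j$ stabilizes $h_eL_u$, so $x_w^{-1}b_jx_w\in\st(K_w\cap A_e)$. By saturation $h_e^{-1}b_jh_e\in Q_u$, and the path can be shortened, a contradiction.

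Next we show that the projections of $Z_{j-1}$ and $Z_j$ to $L_j$ are at infinite distance. For an edge $e$ from $w$ to $u$, put
$$y_e=h_e^{-1}x_w,\qquad E_e=y_e\,\st(K_w\cap A_e)\,y_e^{-1}.$$
By saturation $E_e<Q_u$. Write $e=e_j$ and $e'=e_j'$. By Proposition \ref{qc}(2), after a common translation the two projections lie uniformly close to $E_ey_e$ and $q_jE_{e'}y_{e'}$. Suppose that these sets are at finite distance. Then $e=e'$, because (W) does not occur. So some $q\in E_eq_jE_e$ satisfies $y_e^{-1}qy_e\in G$. By \eqref{eq:short} this element lies in $\F\cap N(A_e)=A_e$, and by saturation it lies in $K_w$. Thus $q_j\in E_e$, and again the path can be shortened.

By Lemma \ref{periph}, the projections of $L_{j-1}$ and $L_{j+1}$ to $L_j$ are uniformly bounded. They lie uniformly close to the projections of $Z_{j-1}$ and $Z_j$. Hence Lemma \ref{chain} applies in almost every coordinate, with constants independent of the path, and every distance $d(p_j,p_j')$ is infinite. Each segment of the resulting broken geodesic has both ends in a single translate of some $\st Y_w$ contained in $Y_\Theta$. This proves quasiconvexity.

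It also shows that $d(z,z')$ is infinite when $r\geq1$. So if $\gamma\in U_\Theta$ moves $x_v$ a finite distance, then $r=0$ and $\gamma\in Q_v$. Since $\st K_v\cap G=K_v$, the second statement follows.
\end{proof}

\begin{prop}\label{progress}
Let $(\Sigma,V)$ be admissible, with $\Sigma\neq\LL$. Given a system for $(\Sigma,V)$, there is one of no greater cost in which some $K_v$ is not $\Sigma$-small.
\end{prop}

\begin{proof}
Among the systems of no greater cost, choose one that minimizes $2m+s$. By Lemma \ref{fold} we may assume that its clusters are folded and normalized. Suppose that every $K_v$ is $\Sigma$-small.

If $s=1$ and $m=0$, then $U_{\Theta_1}=\GG$, and Proposition \ref{folded} gives $K_v=\F$. But $\F$ is not $\Sigma$-small.

In the remaining cases we apply Lemma \ref{kw} coordinatewise, with the sets $Y_{\Theta_i}$. The group $G_n$ has a nontrivial finitely generated normal subgroup of infinite index and is torsion-free, so it is neither cyclic nor a nontrivial free product. Hence, after translating whole clusters by elements of $\GG$ and changing the loose elements, one of the three alternatives holds with a finite constant. The cost is unchanged.

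In alternatives (1) and (2) we may assume that the two nearby points are black. Indeed, up to the action of $U_{\Theta_i}$, any other point $y\in Y_{\Theta_i}$ lies on a peripheral coset $L$ at finite distance from some $x_v$. Attach to $v$ a white vertex with coset $L$, and attach to that a black vertex with point $y$, using trivial groups and labels. This changes neither $U_{\Theta_i}$ nor the cost.

\textbf{Case 1:} The distance $d(\gamma x_v,\gamma'x_{v'})$ is finite, where $v$ and $v'$ lie in different clusters and $\gamma,\gamma'$ lie in their groups. Join $v$ and $v'$ using $\gamma^{-1}\gamma'$. The group of the new cluster contains both old groups. The cost does not increase, and $s$ decreases.

\textbf{Case 2:} The distance $d(\gamma x_v,g_j\gamma'x_{v'})$ is finite, where $v$ and $v'$ lie in one cluster and $\gamma,\gamma'$ lie in its group. Join $v$ and $v'$ using $\gamma^{-1}g_j\gamma'$. The new group contains $g_j$, which we discard. The cost does not increase, and $m$ decreases.

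\textbf{Case 3:} The distance $d(x,g_jx)$ is finite. Then $a=x^{-1}g_jx$ lies in $\F$ by \eqref{eq:short}. Discard $g_j$. If $a\neq1$, add a cluster consisting of one black vertex, with point $x$ and subgroup $\langle a\rangle$. The cost does not increase, $m$ decreases, and $s$ increases by at most one.

Each case contradicts the minimality of $2m+s$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\phi\in\out$ be hyperbolic. Suppose that $\phi$ and $\phi^{-1}$ are rotationless, or that $\phi$ acts nondegenerately on $H_1(\F;\Q)$. Then $\rank(G_n)=N+1$ for all sufficiently large $n$.

More generally, if a hyperbolic $\phi$ acts nondegenerately on a $d$-dimensional quotient of $H_1(\F;\Q)$, then $\rank(G_n)\geq d+1$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Let $V_0=0$ for the first statement, and let $V_0$ be the kernel of the quotient map for the second. Suppose that $G_n$ is generated by $k$ elements for infinitely many $n$. We must show that $k\geq N+1-\dim V_0$. Choose the ultrafilter to contain this set of integers $n$. The generating sets give a system for the good pair $(\emptyset,V_0)$, with $k$ loose elements and no clusters. Its cost is $k+\dim V_0$.

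Among the good pairs $(\Sigma,V)$ that have a system of cost at most $k+\dim V_0$, choose one with $\Sigma$ maximal. By Lemma \ref{last} it is enough to show that $\Sigma=\LL$.

If not, Proposition \ref{progress} gives such a system in which some $K_v$ is not $\Sigma$-small. Proposition \ref{enlarge} then gives a good pair $(\Sigma',V')$ with $\Sigma\subsetneq\Sigma'$ and $V\subset V'\subset V+\spn(K_v)$.

Each $\A_\Sigma$-factor $A$ lies in a unique $\A_{\Sigma'}$-factor $A'$. Hence $N(A)<N(A')$, and $L_A$ lies in a uniform neighborhood of $L_{A'}$. Replacing the cosets at the white vertices accordingly, we obtain a system for $(\Sigma',V')$. Since $V'$ is invariant, every shift of $[Q_v]$ contains $\Bbbk\otimes(V'/V)$. So $\Delta$ decreases by exactly the amount by which $\dim V$ increases. The cost is unchanged, contradicting the maximality of $\Sigma$.
\end{proof}

\section{Applications}\label{sec:appl}

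We first restate the theorem in terms of orbits. Then we turn to hyperbolic outer automorphisms that do not satisfy its hypothesis.

\begin{cor}
Let $\phi$ be as in the first part of Theorem \ref{main}. For all large $n$ and every automorphism $\Psi$ representing $\phi^n$, at least $N$ orbits of $\Psi$ are needed to generate $\F$.
\end{cor}

\begin{proof}
If $k$ orbits generate $\F$, then $G_n\cong\F\rtimes_\Psi\Z$ is generated by $k+1$ elements.
\end{proof}

\begin{cor}\label{gcd}
Let $\phi$ be hyperbolic, and let $p\geq1$ be such that $\phi^p$ satisfies the hypothesis of the first part of Theorem \ref{main}. Then, for all large $n$,
$$\rank(G_n)\geq1+\frac{\gcd(n,p)}{p}\,N .$$
\end{cor}

\begin{proof}
Put $q=p/\gcd(n,p)$. The subgroup $G_{qn}$ has index $q$ in $G_n$ and has rank $N+1$. Schreier's inequality gives $N\leq q(\rank(G_n)-1)$.
\end{proof}

The first stage of the folding process gives a bound of a different kind.

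\begin{thm}\label{always}
Let $\phi\in\out$ be hyperbolic, and let $r$ be the least rank of a nontrivial $\phi$-periodic free factor. Then $\rank(G_n)\geq r+1\geq4$ for all sufficiently large $n$.
\end{thm}

\begin{proof}
Every automorphism of a free group of rank one or two has a nontrivial periodic conjugacy class, so $r\geq3$.

Suppose that $G_n$ is $k$-generated for infinitely many $n$, and choose the ultrafilter accordingly. Since $\A_\emptyset$ is empty, the pair $(\emptyset,0)$ is admissible, its systems have no white vertices, and tame subgroups are finitely generated. Proposition \ref{progress} gives a system of cost at most $k$ in which some $K=K_v$ accumulates on a lamination, say on $\Lambda^-$. All cluster groups lie in $\st\F$, so there is at least one loose element. Hence $k\geq\dim\spn(K)+1$.

Take $B$ as in Lemma \ref{dual}, and a minimal nontrivial periodic free factor $B_0<B$. An iterate of $\phi$ restricts to a fully irreducible outer automorphism of $B_0$. Its repelling lamination is one of those of $\psi$ and attracts conjugacy classes of $B_0$, so it is contained in $\Lambda^-$. It is therefore carried by $K$, and hence by the intersection of $B_0$ with a conjugate of $K$.

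By \cite[Proposition 2.4]{BFH97}, a finitely generated subgroup that carries the lamination of a fully irreducible outer automorphism has finite index. Thus $\spn(K)\supset\spn(B_0)$, and $k\geq r+1$.
\end{proof}

\begin{remark}\label{example}
Let $\F=B_1*\dots*B_p$, where $p\geq 2$ and each $B_i$ has rank $r\geq3$. Let $\Phi$ permute the $B_i$ cyclically, with $\Phi^p$ restricting to a hyperbolic automorphism of $B_1$. By normal forms in a free product, the outer class $\phi$ is hyperbolic. If $n$ is prime to $p$, then $G_n$ is generated by $B_1$ and $t^n$, so $\rank(G_n)\leq r+1<N+1$. Thus Theorem \ref{main} needs some hypothesis on $\phi$.

Taking $r=3$ shows that Theorem \ref{always} is sharp. If $\Phi^p$ acts nondegenerately on the homology of $B_1$, then Corollary \ref{gcd} is sharp as well. In that case, for large $n$, the rank of $G_n$ is $r+1$ when $n$ is prime to $p$, and $N+1$ when $p$ divides $n$.
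\end{remark}

We close with a question. Can the threshold for $n$ in Theorem \ref{main} be chosen to depend only on $N$?

\end{document}
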